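\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assump}{Assumption}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\game}{\mathcal{G}(\ba_0,\bb)}

\title{The Leontief determinant as a potential\\ for the formation of production networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mandel, Nguyen and Dong-Xuan study a game in which firms select their suppliers and are paid their general equilibrium profits. Their central result is that this game has an ordinal potential and a Nash equilibrium. We prove it from a single application of Cramer's rule: the revenue of a firm, multiplied by the determinant of the flow equations, does not depend on that firm's strategy. The proof needs no Markov chains, spanning trees, Perron--Frobenius theory or fixed points. It also avoids a step of the original argument that can fail when labor shares differ across firms. The same determinant gives a test for equilibrium, from which we deduce that clustered networks are equilibria of replicate economies whatever the profit rates.
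\end{abstract}

\section{Introduction}

Part of what a firm pays to its suppliers comes back to it as demand for its own product. How much comes back depends on whom the suppliers buy from, so the choice of suppliers is a strategic matter. \citet{MND} model this interaction as a game played ahead of a Cobb--Douglas general equilibrium. The main general theorem of their paper, Proposition~2, states that the game is an ordinal potential game and has a Nash equilibrium. They then examine the welfare properties of equilibria in a class of symmetric economies.

Their proof follows the established route for centrality games. It regards the flows of money as a Markov chain, replaces profits by invariant probabilities, and expands these probabilities over rooted spanning trees. In this note, we work directly with the linear system that defines revenues. Each firm controls one row of the matrix of that system. Cramer's formula for the revenue of firm $i$ overwrites exactly that row in the numerator. The firm can therefore act only on the denominator, which is the same for all firms. This observation is the whole proof.

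We obtain the theorem for arbitrary sectors, labor shares and profit rates, and with one assumption fewer. Two further results of \citet{MND} then follow quickly: firms supply themselves within their own sector (their Proposition~3), and clustered networks are equilibria of replicate economies (their Proposition~5). We prove the latter without their requirement that profit rates be small. We do not revisit their welfare comparisons.

\subsection{Related literature}

The closest earlier work, apart from \citet{MND}, is that of \citet{CQS}, who use the Markov chain tree theorem to construct potentials for games in which payoffs are invariant probabilities. \citet{CCCF} study the PageRank game with a potential of this kind. We owe to this line of work the idea of writing a payoff as a term that the player cannot influence, divided by a term common to all players. It is also classical that sums over rooted trees are determinants \citep{Tutte}, and, as we recall, \citet{CQS} record a spectral form of their potential. We thus claim no new identity. Our contribution is to obtain the factorization straight from the definition of revenues, so that the chain and its trees are no longer needed.

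A second approach to existence goes through quasi-concavity of payoffs, as in \citet{KMPRS} for a game with weighted hyperlinks. Such arguments rest on a fixed point theorem and do not yield a potential. More recently, \citet{BWT} analyze a Katz centrality game through decompositions of walks. Their payoff counts the walks that leave a player, whereas revenue counts those that reach it.

Finally, our test for equilibrium is a matrix form of the supplier choice rule that \citet{MND} derive from walks. It has an antecedent in \citet{HS}, and rank-one updates of the kind we use for it appear in \citet{AL}.

\medskip

Section~\ref{sec:game} describes the game, states the theorem and compares the proofs. Section~\ref{sec:structure} draws consequences for the structure of equilibria, and Section~\ref{sec:conclusion} closes the note. All proofs are in Appendix~A, and Appendix~B works out an example.

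\section{A potential for the choice of suppliers}\label{sec:game}

\subsection{Economic framework}

The model is that of \citet{MND}. The set of firms $M=\{1,\dots,m\}$ is partitioned into nonempty sectors $M_1,\dots,M_L$. The index $0$ stands for the household and for the unit of labor it sells, and we put $M_0=\{0\}$ and $N=M\cup\{0\}$. The household has budget shares $\ba_0=(a_{0,j})_{j\in M}$, which sum to one. Firm $i$ has sectoral requirements $\bb_i=(b_{i,0},\dots,b_{i,L})\geq 0$ and profit rate $\varepsilon_i:=1-\sum_{\ell=0}^L b_{i,\ell}\geq 0$. It picks its Cobb--Douglas exponents in the nonempty compact set
\[
S_i:=\Big\{\ba_i\in\R^N_+ \;\Big|\; \sum_{j\in M_\ell}a_{i,j}=b_{i,\ell}\ \text{ for } \ell=0,\dots,L\Big\}.
\]
A production network is a profile $\ba\in S:=\prod_{i\in M}S_i$. We maintain the following assumption throughout.

\begin{assump}\label{ass}
For every $i\in M$, $a_{0,i}>0$ and $b_{i,0}>0$.
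\end{assump}

\noindent These are the first two conditions of Assumption~1 in \citet{MND}. The third, which they use for aperiodicity, is not needed.

\subsection{Equilibrium revenues}

Set the wage to one. A firm $i$ with revenue $v_i$ spends $a_{i,j}v_i$ on good $j$. It also hands the profit $\varepsilon_iv_i$ to the household, which spends the share $a_{0,j}$ of its income on good $j$. We collect these flows in the $m\times m$ matrix $F=F(\ba)$ with entries
\[
F_{i,j}:=a_{i,j}+\varepsilon_i a_{0,j}.
\]
Row $i$ of $F$ depends on the strategy of firm $i$ only, and it sums to $1-b_{i,0}<1$. Market clearing reads $v_j=a_{0,j}+\sum_{i\in M}v_iF_{i,j}$ for all $j\in M$, that is,
\begin{equation}\label{eq:flow}
\bv^T\big(I-F(\ba)\big)=\ba_0^T.
\end{equation}
We call $\Delta(\ba):=\det\big(I-F(\ba)\big)$ the \emph{Leontief determinant} of the network. The following standard fact shows that revenues are well defined.

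\begin{lemma}\label{lem}
For every $\ba\in S$, one has $\Delta(\ba)>0$, and $G(\ba):=(I-F(\ba))^{-1}\geq I$ entrywise. Hence Equation~\eqref{eq:flow} has a unique solution $\bv(\ba)$, and all its coordinates are positive.
\end{lemma}

\begin{remark}
\citet{MND} define revenues by the eigenvector equation
\[
(1,\bv^T)=(1,\bv^T)\,\widetilde A,\qquad
\widetilde A:=\begin{pmatrix}0&\ba_0^T\\ (b_{i,0})_{i\in M}&F\end{pmatrix}.
\]
The two definitions agree. The coordinates of this equation indexed by $M$ form Equation~\eqref{eq:flow}, and the remaining one, $\sum_{i\in M} b_{i,0}v_i=1$, is their sum.
\end{remark}

\subsection{Strategic framework}

In the game $\game$, firm $i$ chooses $\ba_i\in S_i$ and receives its profit $\pi_i(\ba):=\varepsilon_iv_i(\ba)$. If $\varepsilon_i=0$, profit vanishes identically, and we follow \citet{MND} in taking revenue as the objective: $\pi_i(\ba):=v_i(\ba)$.\footnote{An equilibrium under this convention clearly remains one if such firms are given the payoff zero.} In both cases, $\pi_i$ is a fixed positive multiple of $v_i$.

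\begin{defi}
A network $\ba\in S$ is a Nash equilibrium if $\pi_i(\ba_i',\ba_{-i})\leq\pi_i(\ba)$ for all $i\in M$ and $\ba_i'\in S_i$. A function $\Phi:S\to\R$ is an ordinal potential \citep{MS} if, for all $\ba\in S$, $i\in M$ and $\ba_i'\in S_i$,
\[
\pi_i(\ba_i',\ba_{-i})>\pi_i(\ba)\iff\Phi(\ba_i',\ba_{-i})>\Phi(\ba).
\]
\end{defi}

\subsection{Existence of a Nash equilibrium}

Our main statement contains Proposition~2 of \citet{MND}. It says that a firm which changes its suppliers multiplies its payoff by exactly the factor by which it divides the Leontief determinant.

\begin{prop}\label{prop:main}
For all $\ba\in S$, $i\in M$ and $\ba_i'\in S_i$,
\begin{equation}\label{eq:ratio}
\frac{\pi_i(\ba_i',\ba_{-i})}{\pi_i(\ba)}=\frac{\Delta(\ba)}{\Delta(\ba_i',\ba_{-i})}.
\end{equation}
Consequently, $1/\Delta$ is an ordinal potential of $\game$, and the game has a Nash equilibrium.
\end{prop}

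\begin{remark}
The proof does not use convexity, and it applies unchanged if each $S_i$ is replaced by a nonempty closed subset. This covers forbidden links and caps on the number of suppliers. It also covers the PageRank game with damping factor $\beta$ and positive restart vector $\ba_0$: take one sector and $\bb_i=(1-\beta,\beta)$, and let each player spread its weight evenly over an admissible set of links.
\end{remark}

\subsection{Relation to existing proofs}\label{subsec:compare}

The argument of \citet{MND} has four steps. They show that $\widetilde A$ is irreducible and aperiodic. They obtain revenues from the Perron--Frobenius theorem. They pass to the game in which firm $i$ is paid its invariant probability $\mu_i$ under $\widetilde A$. Finally, they apply the Markov chain tree theorem. In Appendix~A, a geometric series replaces the first two steps, the third disappears, and linearity of the determinant in one row replaces the fourth.

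The third step is in fact not valid in general. One has
\[
\mu_i=\frac{v_i}{1+\sum_{j\in M}v_j}.
\]
If all labor shares are equal, the identity $\sum_jb_{j,0}v_j=1$ makes the denominator constant, and the two games are equivalent. Otherwise a firm may be able to move the denominator. Appendix~B exhibits a deviation that raises a firm's profit and lowers its invariant probability.

The tree argument can be repaired. If $w_i$ is the total weight of the spanning trees on $N$ rooted at $i$, the tree theorem gives $v_i=\mu_i/\mu_0=w_i/w_0$. The appropriate potential is thus $1/w_0$, in place of $1/\sum_jw_j$, and $w_0=\Delta$ by the matrix-tree theorem. The repaired proof therefore reaches our potential through a combinatorial expansion of the two determinants in Cramer's formula. Our proof shows that this expansion can be skipped.

\section{The structure of equilibrium networks}\label{sec:structure}

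This section is not needed for Proposition~\ref{prop:main}. It shows that the determinant can also replace the decomposition of walks by which \citet{MND} describe equilibria.

\subsection{A test for equilibrium}

The entry $G_{j,i}$ measures the revenue of firm $i$ generated by one unit of spending on firm $j$. Equilibrium requires precisely that each firm buy, in each sector, from those suppliers that return the most to it.

\begin{prop}\label{prop:test}
A network $\ba\in S$ is a Nash equilibrium if and only if, for all $i\in M$, $\ell\geq1$ and $j\in M_\ell$,
\begin{equation}\label{eq:test}
a_{i,j}>0\ \Longrightarrow\ G_{j,i}(\ba)=\max_{k\in M_\ell}G_{k,i}(\ba).
\end{equation}
Moreover, in every network, $G_{j,i}<G_{i,i}$ for $j\neq i$. Hence, at a Nash equilibrium, $a_{i,i}=b_{i,\ell}$ for every firm $i\in M_\ell$.
\end{prop}

\subsection{Clusters in a replicate economy}

A \emph{replicate economy} has $n$ countries, each with exactly one firm in every sector, and all firms of sector $\ell$ have the same requirements, which we write $(b_{\ell,0},\dots,b_{\ell,L})$. \citet{MND} also take the household's shares to be equal within each sector, but we do not need this.

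\begin{defi}
Let $\mathcal Q$ be a partition of the countries into clusters. In the $\mathcal Q$-clustered network, a firm $i$ of sector $\ell$ located in cluster $Q$ sets $a_{i,i}=b_{\ell,\ell}$, and sets $a_{i,j}=b_{\ell,\ell'}/|Q|$ for every firm $j$ of a sector $\ell'\neq\ell$ located in $Q$. It buys from no other firm.
\end{defi}

Distributed profits carry money from one cluster to another. \citet{MND} bound these flows, which leads them to assume small profit rates. However, the amount that returns to a buyer through profits is the same for all suppliers in a given sector, so it drops out of Condition~\eqref{eq:test}.

\begin{prop}\label{prop:cluster}
In a replicate economy with arbitrary profit rates, every $\mathcal Q$-clustered network is a Nash equilibrium.
\end{prop}

\section{Conclusion}\label{sec:conclusion}

Firms that choose suppliers to maximize their Cobb--Douglas equilibrium profits all act as if they were minimizing the Leontief determinant. The proof rests on two features of the model: revenues solve a linear system with a fixed right-hand side, and each firm controls its own row of that system. With other elasticities of substitution, expenditure shares depend on prices, and the argument no longer applies as it stands.

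\section*{Appendix A: Proofs}

\begin{proof}[Proof of Lemma~\ref{lem}]
The matrix $F$ is nonnegative with row sums below one. For each $t\in[0,1]$, the series $\sum_{k\geq0}t^kF^k$ therefore converges and is the inverse of $I-tF$. Thus $\det(I-tF)$ does not vanish on $[0,1]$. It equals $1$ at $t=0$, so $\Delta>0$. Finally, $G=\sum_{k\geq0}F^k\geq I$ and $\bv^T=\ba_0^TG\geq\ba_0^T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $\br_1,\dots,\br_m$ be the rows of $I-F(\ba)$, so that $\br_j$ depends on the strategy $\ba_j$ only. Equation~\eqref{eq:flow} says that $\ba_0^T=\sum_jv_j(\ba)\,\br_j$. The determinant is linear in row $i$ and vanishes when two rows coincide, so
\[
\det(\br_1,\dots,\br_{i-1},\ba_0^T,\br_{i+1},\dots,\br_m)=v_i(\ba)\,\Delta(\ba).
\]
The left-hand side does not involve $\ba_i$. Hence $\pi_i\Delta$ does not depend on $\ba_i$. As $\pi_i$ and $\Delta$ are positive, this gives Equation~\eqref{eq:ratio} and shows that $1/\Delta$ is an ordinal potential. The polynomial $\Delta$ attains its minimum on the compact set $S$. At a minimizer, the ratio in Equation~\eqref{eq:ratio} is at most one for every deviation, so this network is a Nash equilibrium.
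\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
Write $G=G(\ba)$. Consider a deviation $\ba'=(\ba_i',\ba_{-i})$, let $\boldsymbol d:=(a'_{i,j}-a_{i,j})_{j\in M}$, and let $\boldsymbol e_i$ be the $i$-th unit vector. The matrix $(I-F(\ba'))G=I-\boldsymbol e_i\boldsymbol d^TG$ differs from the identity in row $i$ only, so its determinant is its $(i,i)$ entry:
\[
\frac{\Delta(\ba')}{\Delta(\ba)}=1-\sum_{j\in M}(a'_{i,j}-a_{i,j})\,G_{j,i}.
\]
By Equation~\eqref{eq:ratio}, firm $i$ has no profitable deviation if and only if $\ba_i$ maximizes the linear form $\ba_i'\mapsto\sum_{j\in M}a'_{i,j}G_{j,i}$ on $S_i$. Since $S_i$ fixes only the total weight placed on each sector, this is Condition~\eqref{eq:test}.

Next, let $g:=\max_kG_{k,i}\geq1$. For $j\neq i$, the identity $G=I+FG$ gives
\[
G_{j,i}=\sum_{k\in M}F_{j,k}G_{k,i}\leq(1-b_{j,0})\,g<g.
\]
The maximum $g$ is thus attained at $k=i$ only. Condition~\eqref{eq:test} then forces $a_{i,j}=0$ for every other firm $j$ in the sector of $i$.
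\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cluster}]
Let $A=(a_{i,j})_{i,j\in M}$ be the matrix of the clustered network, so that $F=A+\beps\ba_0^T$ with $\beps=(\varepsilon_i)_{i\in M}$. Since $0\leq A\leq F$, the series $C:=\sum_{k\geq0}A^k$ converges to $(I-A)^{-1}$. We have $(I-A)G=I+\beps\ba_0^TG=I+\beps\bv^T$, and therefore
\[
G_{j,i}=C_{j,i}+(C\beps)_j\,v_i.
\]
If a vector $\boldsymbol z$ takes a constant value $z_{\ell'}$ on each sector $M_{\ell'}$, then $A\boldsymbol z$ takes the constant value $\sum_{\ell'\geq1}b_{\ell,\ell'}z_{\ell'}$ on $M_\ell$. As $\beps$ is constant on each sector, so is $C\beps$. Within a sector, $G_{j,i}$ and $C_{j,i}$ are thus maximized by the same firms $j$.

We now check Condition~\eqref{eq:test} for a firm $i$ and a sector $\ell$. If $i\in M_\ell$, the firm buys in this sector only from itself, and $G_{i,i}$ is maximal by Proposition~\ref{prop:test}. Suppose that $i\notin M_\ell$, and let $j\in M_\ell$. If $j$ lies outside the cluster of $i$, then $C_{j,i}=0$, because $A$ is block diagonal with one block per cluster. If $j$ lies inside it, the identity $C=I+AC$ gives
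\[
(1-b_{\ell,\ell})\,C_{j,i}=\sum_{h\in M\setminus M_\ell}a_{j,h}\,C_{h,i}.
\]
Here $1-b_{\ell,\ell}>0$, and the weights $a_{j,h}$ on the right are the same for all firms $j$ of sector $\ell$ in that cluster. These firms therefore share one nonnegative value of $C_{j,i}$, which is the maximum over $M_\ell$. Firm $i$ has no other supplier in sector $\ell$, so Condition~\eqref{eq:test} holds.
\end{proof}

\section*{Appendix B: Profit versus invariant probability}

Take $M_1=\{1\}$, $M_2=\{2,3\}$, $\ba_0=(\frac13,\frac13,\frac13)$, and
\[
\bb_1=(\tfrac12,0,\tfrac12),\qquad\bb_2=(1,0,0),\qquad\bb_3=(\tfrac1{10},\tfrac1{10},\tfrac45),
\]
where the first coordinate is the labor share. All three conditions of Assumption~1 in \citet{MND} hold. Let firm~3 play $a_{3,3}=\frac45$, and let firm~1 play $a_{1,3}=s$ and $a_{1,2}=\frac12-s$. Equation~\eqref{eq:flow} becomes
\[
v_1=\tfrac13+\tfrac1{10}v_3,\qquad v_2=\tfrac13+(\tfrac12-s)v_1,\qquad v_3=\tfrac13+sv_1+\tfrac45v_3.
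\]
The two extreme choices of firm~1 give the following values.
\[
\begin{array}{l|cccc}
&\bv&\Delta&v_1\Delta&\mu_1\\ \hline
s=0&(1/2,\ 7/12,\ 5/3)&1/5&1/10&2/15\\
s=1/2&(2/3,\ 1/3,\ 10/3)&3/20&1/10&1/8
\end{array}
\]
The product $v_1\Delta$ is unchanged, in accordance with Proposition~\ref{prop:main}. By switching from firm~2 to firm~3, firm~1 raises its revenue from $1/2$ to $2/3$, while its invariant probability falls from $2/15$ to $1/8$. Normalizing over firms only does not help, since $v_1/\sum_jv_j$ falls from $2/11$ to $2/13$.

By continuity, these strict inequalities persist when each labor share is reduced by a small amount, which makes all profit rates positive. Hence the profit game and the invariant probability game need not have a common ordinal potential.

\end{document}
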